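\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\f}{\mathfrak f}
\newcommand{\s}{\mathfrak s}
\newcommand{\bb}{\mathfrak b}
\newcommand{\uu}{\mathfrak u}
\newcommand{\vv}{\mathfrak v}
\newcommand{\kk}{\mathfrak k}
\newcommand{\zz}{\mathfrak z}
\newcommand{\A}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{On quadratic bi-Hamiltonian structures on semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

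\begin{abstract}
For every complex semisimple Lie algebra we find all quadratic Poisson bivectors that are compatible with the Lie--Poisson bivector and have the same generic symplectic leaves. They exist exactly when all simple factors are of type $sl(n)$, and each of them has a unique explicit normal form. The eigenvalues of the recursion operator always form a complete set of separated coordinates. This extends Tsiganov's computer classification on $so^*(4)$. On $so^*(n)$, where there is no quadratic solution for $n=5$ and $n\ge7$, we construct a cubic one.
\end{abstract}

\noindent MSC: 37J35, 53D17, 17B62, 70H20

\section{Introduction}
Two Poisson bivectors $P_0$ and $P_1$ on a manifold are compatible if their Schouten bracket $[P_0,P_1]$ vanishes. Suppose that they also share their generic symplectic leaves, of dimension $2m$. Each such leaf then carries a recursion operator $N=P_1P_0^{-1}$, whose eigenvalues have even multiplicity. If $N$ has $m$ distinct and functionally independent eigenvalues $q_i$, then locally there are momenta $p_i$ such that
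\begin{equation}\label{DN}
\{q_i,p_j\}_0=\delta_{ij},\quad \{q_i,p_j\}_1=q_i\delta_{ij},\quad
\{q_i,q_j\}_{0,1}=\{p_i,p_j\}_{0,1}=0,
\end{equation}
see \cite[\S2.1]{FP}. These Darboux--Nijenhuis variables are the separated variables of bi-Hamiltonian mechanics.

Let $P_0$ be the Lie--Poisson bivector on $\g^*$. We call $P_1$ \emph{admissible} if it is a homogeneous quadratic Poisson bivector, is compatible with $P_0$, and has the same kernel as $P_0$ on a dense open set. For $so^*(4)$ and $e^*(3)$, Tsiganov \cite{Ts} solved the corresponding equations for $P_1=\mathcal L_XP_0$ by computer algebra and then studied the variables (\ref{DN}) case by case.

Our aim is to solve both problems for all complex semisimple Lie algebras. The classification is stated and proved in Section 3. In Section 4 we show that the eigenvalues of $N$ are independent for every admissible bivector. Section 5 contains examples, including $so^*(4)$.

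\section{The Lie--Poisson bivector on $\g^*$}
Let $\g=\bigoplus\g_i$ be a complex semisimple Lie algebra with simple factors $\g_i$ and adjoint group $G$. We identify $\g^*$ with $\g$ by a nondegenerate $\mathrm{Aut}(\g)$-invariant form, equal to $\la a,b\ra=\tr ab$ on each factor $sl(n)$. A bivector is a skew form on $\g$ depending on $x\in\g$, and
\[
P_0(a,b)=\la x,[a,b]\ra .
\]
The Casimir functions are the invariants of $G$. The leaf through $x$ has tangent space $[x,\g]$, and $2m=\dim\g-\rk\g$.

Let $R$ be a skew operator on $\g$. Let $c$ act on $\g_i$ by a scalar $c_i$, where $c_i=0$ unless $\g_i=sl(n_i)$. Put
\begin{equation}\label{P1}
P_1(a,b)=\la [x,a],R[x,b]\ra+\sum_i c_i\tr\bigl(x_i^2[a_i,b_i]\bigr).
\end{equation}
The terms with $n_i=2$ vanish, but their constants $c_i$ enter the modified Yang--Baxter equation
\begin{equation}\label{YB}
[Ra,Rb]-R[a,b]_R+c^2[a,b]=0,\qquad [a,b]_R=[Ra,b]+[a,Rb].
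\end{equation}

Both terms of (\ref{P1}) are known. The first is the $r$-matrix bracket \cite{GP,Ku}. On $sl(n)$ their sum is the Semenov-Tian-Shansky bracket \cite{STS}, and Donin \cite{Do} showed that the invariant term has no analogue on other simple algebras. Further linear--quadratic pencils, with different Casimir functions, are constructed in \cite{PSh,PSk}.

For simple $\g$ and $c\ne0$, equation (\ref{YB}) was solved by Belavin and Drinfeld \cite{BD}. Delorme \cite{De} extended their work to Manin triples in reductive algebras, which covers invertible $c$. All solutions on $so(4)$ are listed in \cite{BLT}. For $c=0$ the solutions correspond to subalgebras with a nondegenerate $2$-cocycle \cite{BD}, and no general list of these is available. We shall see that the condition on the leaves reduces the problem to an explicit list for every $c$.

\section{Quadratic Poisson bivectors on $\g^*$}
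\subsection{The normal forms}
In $sl(n)$ let $\p$ be the stabilizer of the line $\mathbb Ce_1$. Its nilradical $\uu=\p^\perp$ is spanned by the matrix units $E_{1j}$, $j>1$. Put
\[
F=\sum_{j=1}^{n-1}E_{j+1,j},\qquad k=\sum_{j=1}^{n-1}(n-j)E_{j,j+1},\qquad t=[k,F]=nE_{11}-I .
\]
The centralizer of $F$ consists of polynomials in $F$, and $e_1$ is a cyclic vector of $F$. So this centralizer is complementary to $\p$. Hence $\ad F$ is injective on $\p$ and $sl(n)=[F,\p]\oplus\uu$. Define a skew operator $J$ by
\[
J[F,a]=a\quad(a\in\p),\qquad J\uu=0 .
\]
It inverts the nondegenerate cocycle $\la F,[a,b]\ra$ on $\p$, and therefore solves (\ref{YB}) with $c=0$. This is the parabolic $r$-matrix of \cite{GG}. Since $\la F,[k,b]\ra=-\la t,b\ra$, the element $k$ is orthogonal to $[\p,\p]$ for this cocycle. Thus $\ad k$ preserves the cocycle and commutes with $J$.

Let $\mathbb H=\{z:\mathrm{Re}\,z>0\}\cup i\mathbb R_{>0}$. A \emph{normal form} on $\g=\bigoplus sl(n_i)$ is given by the following data.
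\begin{enumerate}
\item Numbers $c_i\in\mathbb H\cup\{0\}$. Let $\g'$ and $\g''$ be the sums of the factors with $c_i\neq0$ and $c_i=0$. Write $\g'=\n_-\oplus\h\oplus\n_+$ for the standard triangular decomposition. For a simple root $\alpha$ of $\g'$, let $e_\alpha,h_\alpha$ be its Chevalley generators and $c_\alpha$ the constant of its factor. Each factor of $\g''$ has its own $\p_i,t_i,k_i,J_i$, and $\kk$ denotes the span of the $k_i$.
\item A bijection $\tau:\Gamma_1\to\Gamma_2$ between two possibly empty sets of simple roots of $\g'$. It has no periodic points and satisfies $\la h_{\tau\alpha},h_{\tau\beta}\ra=\la h_\alpha,h_\beta\ra$ and $c_{\tau\alpha}=c_\alpha$.
\item A skew operator $S$ on $\g$ with image in $\h\oplus\kk$, such that
\begin{equation}\label{S}
S(h_\alpha-h_{\tau\alpha})=c_\alpha(h_\alpha+h_{\tau\alpha}),\qquad\alpha\in\Gamma_1 .
\end{equation}
\end{enumerate}
The vectors $h_\alpha-h_{\tau\alpha}$ are independent, and (\ref{S}) is consistent with skew-symmetry. So $S$ ranges over an affine space of dimension $d(d-1)/2$, where $d=\dim(\h\oplus\kk)-|\Gamma_1|$.

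Let $\vartheta$ be the nilpotent endomorphism of the Lie algebra $\n_+$ with $\vartheta e_\alpha=e_{\tau\alpha}$ for $\alpha\in\Gamma_1$ and $\vartheta e_\alpha=0$ for the other simple roots. Let $R_\tau$ be the skew operator that equals $c(1+\vartheta)(1-\vartheta)^{-1}$ on $\n_+$, preserves $\n_-$, and vanishes on $\h\oplus\g''$. The normal form is the bivector (\ref{P1}) with
\begin{equation}\label{NF}
R=R_\tau+\sum_{c_i=0}J_i+S .
\end{equation}

\begin{thm}
Let $\g$ be a complex semisimple Lie algebra.
\begin{enumerate}
\item[(a)] Admissible bivectors on $\g^*$ exist if and only if $\g\simeq\bigoplus sl(n_i)$.
\item[(b)] Up to automorphisms of $\g$, the admissible bivectors are exactly the normal forms (\ref{P1}), (\ref{NF}). The data $(c,\tau,S)$ are unique up to a renumbering of isomorphic factors.
\item[(c)] For every admissible bivector, $N$ has $m$ distinct and functionally independent eigenvalues at a generic point of a generic leaf.
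\end{enumerate}
\end{thm}

\subsection{Reduction to the Yang--Baxter equation}
\begin{lem}\label{forms}
A $2$-form on $\g$ that vanishes on all subspaces $[x,\g]$ is zero. A $3$-form with this property is a combination of the forms $\la[u_i,v_i],w_i\ra$ of the factors $\g_i=sl(2)$.
\end{lem}
\begin{proof}
The forms of the factors $sl(2)$ do vanish on $[x,\g]$. Fix a Cartan subalgebra. For a regular element $x$ of it, $[x,\g]$ is spanned by the root vectors. So it suffices to show that $\Lambda^3\g$ equals the submodule $U$ generated by all $e_\alpha\wedge e_\beta\wedge e_\gamma$ and by the lines $\Lambda^3\g_i$ with $\g_i=sl(2)$.

Apply $\ad e_\alpha$ to $e_{-\alpha}\wedge e_\beta\wedge e_\gamma$, choosing the sign of $\alpha$ so that $\beta,\gamma\ne-\alpha$. This gives $h_\alpha\wedge e_\beta\wedge e_\gamma\in U$ unless $\{\beta,\gamma\}=\{\alpha,-\alpha\}$. In that case either the factor is $sl(2)$, or $h_\alpha$ is a combination of coroots other than $\pm h_\alpha$. So $U$ contains all products with one Cartan element. Now apply $\ad e_\alpha$ to $h\wedge e_{-\alpha}\wedge e_\gamma$ with $\gamma\ne-\alpha$, and then to $h\wedge h'\wedge e_{-\alpha}$. This gives all the remaining products. For $2$-forms use $e_{-\alpha}\wedge e_\gamma$ and $h\wedge e_{-\alpha}$ in the same way.
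\end{proof}

\begin{prop}\label{red}
A quadratic bivector is Poisson, is compatible with $P_0$ and annihilates the differentials of its Casimir functions if and only if it has the form (\ref{P1}), where $(R,c)$ solves (\ref{YB}). The bivector determines $R$ and $c$, except for the signs of the $c_i$ with $n_i=2$.
\end{prop}
\begin{proof}
By Whitehead's lemma $H^2(\g,S^2\g)=0$, so compatibility gives $P_1=\mathcal L_XP_0$ with $X$ quadratic. For a Casimir function $C$ we have
\[
0=\mathcal L_X(P_0dC)=P_1dC+P_0d(XC).
\]
Hence $XC$ is invariant. If $X^0$ is the $G$-invariant component of $X$, then $X-X^0$ annihilates all invariants.

By Dixmier's theorem \cite{Di}, a polynomial vector field with this property has the form $[x,Y(x)]$ with $Y$ polynomial. Here $Y$ can be taken linear. The Lie derivative of $P_0$ along this field is the first term of (\ref{P1}), with $R$ proportional to the skew part of $Y$.

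By Kostant's theorem \cite{Ko}, the invariant polynomial vector fields are generated over the invariants by the gradients of the basic invariants. Cubic invariants exist only on $sl(n)$, $n\ge3$. So $X^0$ is a combination of the fields $x_i^2-n_i^{-1}(\tr x_i^2)I$, and the derivative of $P_0$ along such a field is $-\tr x_i^2[a_i,b_i]$. This proves (\ref{P1}). Conversely, every bivector (\ref{P1}) is a Lie derivative of $P_0$ and annihilates $dC$.

To compute the Jacobiator, put $u=[x,a]$, $v=[x,b]$, $w=[x,d]$. The first term of (\ref{P1}) has gradient $[a,Rv]-[b,Ru]$, which gives the Jacobiator $\sum_{\rm cyc}\la u,[Rv,Rw]\ra$. This term is built from generators of $G$, so its Schouten bracket with the invariant second term is zero. Finally, for diagonal $x\in sl(n)$, both the Jacobiator of $\tr x^2[a,b]$ and $\la[u,v],w\ra$ equal
\[
\sum_{p,q,r}(a_{pq}b_{qr}-b_{pq}a_{qr})d_{rp}\,(x_{pp}-x_{qq})(x_{qq}-x_{rr})(x_{rr}-x_{pp}).
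\]
So the Jacobiator of $P_1$ is the $3$-form
\[
\la [Ru,Rv]-R[u,v]_R+c^2[u,v],\,w\ra
\]
restricted to $[x,\g]$. By Lemma \ref{forms}, it vanishes if and only if (\ref{YB}) holds for a suitable, unique choice of $c_i^2$ on the factors $sl(2)$.

Since $\Lambda^2\g$ has no invariants, the second term of (\ref{P1}) is the invariant component of $P_1$. The first term determines $R$ by Lemma \ref{forms}.
\end{proof}

The automorphism $x_i\mapsto-x_i^T$ changes the sign of $c_i$, so from now on $c_i\in\mathbb H\cup\{0\}$. Split $\g=\g'\oplus\g''$ as before. At this stage the factors of $\g''$ may be of any type. Write $a=a'+a''$ and
\[
R=R'+R''+T,
\]
where $R'$ and $R''$ are the diagonal blocks and $T$ is the off-diagonal part. Projecting (\ref{YB}) shows that $R'$ and $R''$ solve it on $\g'$ and $\g''$.

\subsection{The off-diagonal block}
\begin{prop}\label{split}
The image of $T$ is commutative, and for $z\in\im T$ the operator $\ad z$ commutes with $R'$ and $R''$.
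\end{prop}
\begin{proof}
By (\ref{YB}), $[\,,]_R$ is a Lie bracket, and $R\pm c$ are homomorphisms from the resulting algebra $\g_R$ to $\g$. Consider the symmetric form
\[
B(a,b)=\la Ra,b''\ra+\la a'',Rb\ra=\la Ta,b''-b'\ra .
\]
Its kernel is $\ker T$. Since $R$ is skew,
\[
B(a,b)=\sum_{c_i\ne0}\frac1{2c_i}\Bigl(\tr\bigl(a^-_ib^-_i\bigr)-\tr\bigl(a^+_ib^+_i\bigr)\Bigr),\qquad a^\pm=(R\pm c)a .
\]
So $B$ is a combination of trace forms of representations of $\g_R$.

Let $\g_R=\s\ltimes\mathfrak r$ be a Levi decomposition. The form $B$ is invariant. Its kernel contains $[\g_R,\mathfrak r]_R$, because this ideal acts by zero in every irreducible finite-dimensional representation. As $\s$ is perfect, it follows that $B(\s,\mathfrak r)=0$.

The map $\psi a=(Ra)''$ is a homomorphism $\g_R\to\g''$, and
\[
[a,b]_R''=[\psi a,b'']-[\psi b,a''] .
\]
So $a\mapsto a''$ is a $1$-cocycle. On $\s$ it is a coboundary: $a''=[\psi a,\xi]$ for some $\xi\in\g''$. For $a,b\in\s$ we obtain
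\[
B(a,b)=\la\psi a,[\psi b,\xi]\ra+\la[\psi a,\xi],\psi b\ra=0 .
\]
Thus the derived algebra $\s+[\g_R,\mathfrak r]_R$ of $\g_R$ lies in $\ker T$.

For $z\in\im T=(\ker T)^\perp$ this gives
\[
0=\la z,[a,b]_R\ra=\la[z,Ra]-R[z,a],b\ra .
\]
So $\ad z$ commutes with $R$, and hence with each of its blocks. If $z\in T\g'\subset\g''$ and $a\in\g'$, then $[z,Ta]=T[z,a]=0$. The same argument applies to $T\g''$.
\end{proof}

\subsection{The block with $c\ne0$}
The next statement is a version of the Belavin--Drinfeld theorem, and the proof follows the method of \cite{BD}; see also \cite{De}. We include it because $\g'$ need not be simple and $c$ need not be a scalar.

\begin{prop}\label{bd}
Up to conjugation, the skew solutions of (\ref{YB}) on $\g'$ are exactly the operators $R'=R_\tau+S'$, where $S'$ is skew, has image in $\h$ and satisfies (\ref{S}). The operator $R'$ determines $\n_\pm$. Moreover, $\ad z$ commutes with $R'$ if and only if $z$ belongs to
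\[
\zz=\{z\in\h:\ \alpha(z)=(\tau\alpha)(z)\ \text{for all }\alpha\in\Gamma_1\}.
\]
\end{prop}
\begin{proof}
The operator $\rho=R'c^{-1}$ solves (\ref{YB}) with $c=1$. It is skew for the invariant form $(a,b)=\la c^{-1}a,b\ra$, which we use throughout this proof. If $h$ is the semisimple element of an $sl(2)$-triple, then $(h,h)=\sum c_i^{-1}\tr h_i^2\ne0$, because $c_i\in\mathbb H$. Hence isotropic subalgebras are solvable.

\emph{Step 1: the Borel subalgebras.} Let $V_\pm$ be the generalized eigenspaces of $\rho$ with eigenvalues $\pm1$. They are isotropic, and $V_\pm^\perp$ is the sum of the generalized eigenspaces with eigenvalues other than $\mp1$. We have
\begin{equation}\label{hom}
(\rho\mp1)[a,b]_\rho=[(\rho\mp1)a,(\rho\mp1)b].
\end{equation}
On $V_\pm\otimes V_\pm^\perp$ the operator $\rho\otimes1+1\otimes\rho$ is invertible and $(\rho\mp1)\otimes(\rho\mp1)$ is nilpotent. Therefore $[V_\pm,V_\pm^\perp]\subset V_\pm$. By invariance of the form, $V_\pm^\perp$ is a subalgebra, and $V_\pm$ is a solvable ideal in it.

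By (\ref{hom}), $(\rho-1)(\rho+1)^{-1}$ is an automorphism of $V_+^\perp\cap V_-^\perp$ without eigenvalue $1$. Every automorphism of a nonzero semisimple algebra fixes a nonzero vector \cite{BM}, so this intersection is solvable. It is complementary to $V_\pm$ in $V_\pm^\perp$. Hence $V_\pm^\perp$ lies in a Borel subalgebra $\bb_\pm$, and
\[
\n_\pm:=\bb_\pm^\perp\subset V_\pm\subset V_\pm^\perp\subset\bb_\pm .
\]
Thus $\n_\pm$ is the set of nilpotent elements of $V_\pm$. Since $\n_+\cap\n_-=0$, the two Borel subalgebras are opposite, and we conjugate them to the standard ones.

\emph{Step 2: the sets $\Gamma_1$ and $\Gamma_2$.} Equation (\ref{hom}) says that
\[
W=\{((\rho+1)a,(\rho-1)a):a\in\g'\}
\]
is a subalgebra of $\g'\oplus\g'$. Its projections are $C_\pm=\im(\rho\pm1)\supset\n_\pm$. Its intersections with the two summands are the ideals $C_\pm^\perp=\ker(\rho\mp1)\subset\bb_\pm$ of $C_\pm$. So $W$ is the preimage of the graph of an isometric isomorphism $C_+/C_+^\perp\to C_-/C_-^\perp$.

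As $C_\pm^\perp$ is a solvable ideal, $[C_\pm,C_\pm^\perp]$ consists of nilpotent matrices and lies in $\n_\pm$. Hence $([\h,C_\pm],C_\pm^\perp)=0$. This means that $\h$ normalizes $C_\pm$, so $C_\pm+\h$ are parabolic subalgebras. Let $\s_1,\s_2$ be the semisimple parts of their standard Levi factors, with simple roots $\Gamma_1,\Gamma_2$. Let $\vv_1\subset\n_+$ and $\vv_2\subset\n_-$ be their nilradicals. The derived algebras of $C_\pm/C_\pm^\perp$ are $\s_1$ and $\s_2$. So $W$ contains $\vv_1\oplus\vv_2$ and the graph of an isometric isomorphism $\theta:\s_1\to\s_2$.

\emph{Step 3: the map $\tau$.} If $u\in\n_+\cap\s_1$, then $u=(\rho+1)a$ with $a\in V_+$. Hence $\theta u\in(V_++C_-^\perp)\cap\s_2\subset\bb_+$, and $\theta u\in\n_+$ because it is nilpotent. Likewise $\theta^{-1}(\n_-\cap\s_2)\subset\n_-$. So $\theta$ respects the triangular decompositions and induces a bijection $\tau$ of simple roots. Being an isometry, it gives $c_{\tau\alpha}=c_\alpha$.

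Let $\vartheta$ equal $\theta$ on $\n_+\cap\s_1$ and zero on $\vv_1$. The inclusion $(u,\vartheta u)\in W$ reads $\rho(1-\vartheta)u=(1+\vartheta)u$. So $1-\vartheta$ is invertible and $\rho$ preserves $\n_+$. On $\n_+\subset V_+$ the operator $\vartheta=(\rho-1)(\rho+1)^{-1}$ is nilpotent. Thus $\tau$ has no periodic points, and a diagonal conjugation makes $\vartheta e_\alpha=e_{\tau\alpha}$. In the same way $\rho$ preserves $\n_-$, and hence also $\h$. The inclusion $(h_\alpha,h_{\tau\alpha})\in W$ is (\ref{S}).

\emph{Step 4: the converse and the symmetries.} For $R'=R_\tau+S'$, the space $W$ is the sum of $\vv_1\oplus\vv_2$, the graph of $\theta$, and a subspace of $\h\oplus\h$. By (\ref{S}), the elements $(h,h')$ of this subspace satisfy $\alpha(h)=(\tau\alpha)(h')$. So $W$ is a subalgebra, and (\ref{YB}) holds. If $\ad z$ commutes with $R'$, it preserves $\n_\pm$, so $z\in\h$. An element of $\h$ commutes with $\vartheta$ exactly when it lies in $\zz$.
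\end{proof}

\subsection{The block with $c=0$}
\begin{lem}\label{cod}
A subalgebra $\f\subset\g''$ that contains no simple factor of $\g''$ has codimension at least $\rk\g''$. In case of equality all factors are of type $sl(n)$, and $\f=\bigoplus\p_i$ up to an automorphism.
\end{lem}
\begin{proof}
Suppose first that $\g''$ is simple of rank $\ell$. A maximal proper subalgebra is either parabolic or reductive in $\g''$ \cite[Ch.~VIII, \S10]{Bo}. A reductive one, of codimension $d$, acts faithfully on an invariant complement, since the kernel is an ideal of $\g''$. Then $\ell(\ell+2)\le\dim\g''\le d^2+d$, so $d>\ell$.

The codimension of a maximal parabolic subalgebra is the number of positive roots involving a given simple root. An increasing chain of connected subdiagrams supplies $\ell$ such roots. Outside type $A$ the highest root is one more. In $sl(n)$ their number is $j(n-j)$, which equals $\ell$ only for $j=1$ and $j=n-1$.

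In general, let $\f_i$ be the projection of $\f$ to $\g_i$, and let $\g_*$ be the sum of the factors with $\f_i=\g_i$. The projection of $\f$ to $\g_*$ is semisimple, and $\f\cap\g_*$ is an ideal in it. Each simple ideal of $\f\cap\g_*$ projects isomorphically onto at least two factors, because $\f$ contains no factor. Different simple ideals use different factors. Hence
\[
\codim\f\ \ge\ \tfrac12\dim\g_*+\sum_{\f_i\ne\g_i}\codim\f_i .
\]
Since $\dim\g_*\ge3\rk\g_*$, both claims follow from the simple case.
\end{proof}

\begin{prop}\label{tri}
Let $P_1$ be admissible. Then all factors of $\g''$ are of type $sl(n)$. After an automorphism of $\g''$ we have $T\g'\subset\kk$ and $R''=\sum J_i+S''$ with $\im S''\subset\kk$.
\end{prop}
\begin{proof}
By (\ref{YB}), $\f_0=\im R''$ is a subalgebra with the nondegenerate cocycle $\omega(R''u,b)=\la u,b\ra$. By Proposition \ref{split}, the commutative algebra $T\g'$ normalizes $\f_0$ and preserves $\omega$. So $\f=\f_0+T\g'$ is a subalgebra with $[\f,\f]\subset\f_0$.

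\emph{Step 1: $\f=\bigoplus\p_i$.} A simple factor contained in $\f$ would be a direct summand of $\f_0$. By the cocycle identity it would be $\omega$-orthogonal to the other summand. This is impossible, since every $2$-cocycle on a simple algebra has the form $\la y,[a,b]\ra$ and is degenerate.

If $[x,a]\in\g''$ is orthogonal to $\f$, then $R[x,a]=0$ and $a\in\ker P_1$. For generic $x$, admissibility then forces $[x,a]=0$. So $\f^\perp\cap[x,\g'']=0$, and the codimension of $\f$ in $\g''$ is at most $\rk\g''$. Lemma \ref{cod} now applies. Thus we may assume that $\f=\bigoplus\p_i$. Then $\f_0=[\f,\f]\oplus\mathfrak t_0$, where $\mathfrak t_0$ is a subspace of the span of the $t_i$.

\emph{Step 2: the cocycle.} The element $\hat t=\sum t_i/n_i$ acts with weight $1$ on $\bigoplus\uu_i$ and with weight $0$ on the Levi factor of $\f$. Decompose $\omega=\omega_0+\omega_1+\omega_2$ by the total weight of the arguments. Write $\hat t=w+z$ with $w\in\f_0$ and $z\in T\g'$. Since $z$ preserves $\omega$,
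\[
(\omega_1+2\omega_2)(a,b)=\omega([w,a],b)+\omega(a,[w,b])=\omega(w,[a,b]).
\]
The coboundary operator respects weights, so $\omega_1$ and $\omega_2$ are exact. The form $\omega_0$ is a cocycle on $\bigoplus sl(n_i-1)\oplus\mathfrak t_0$, so it is exact up to a form on $\mathfrak t_0$. Therefore
\[
\omega(a,b)=\la y,[a,b]\ra+\sigma(a,b),\qquad \sigma([\f,\f],\f_0)=0,
\]
for some $y\in\g''$.

\emph{Step 3: $\f_0=\f$.} The dimension $n_i^2-n_i-1$ of $[\p_i,\p_i]$ is odd. So each $[\p_i,\p_i]$ contains a vector $\kappa_i\ne0$ that is $\omega$-orthogonal to $[\f,\f]$. The $\omega$-orthogonal complement of $[\f,\f]$ has dimension $\dim\mathfrak t_0$, which is at most the number of factors of $\g''$. Hence $\f_0=\f$, and the $\kappa_i$ span this complement.

\emph{Step 4: the normal form.} The vector $\kappa_i$ is $\omega$-orthogonal to $t_j$ for $j\ne i$, so $\la y,[\kappa_i,t_i]\ra\ne0$. It follows that $\la y,[a,b]\ra$ is nondegenerate on $\p_i$. In other words, $y$ lies in the open coadjoint orbit in $\p_i^*$. This orbit contains $F$, so after a conjugation $y_i=F$ and $\kappa_i=k_i$.

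Now $(R''-\sum J_i)u$ is $\omega$-orthogonal to $[\f,\f]$ for every $u\in\g''$, and so lies in $\kk$. An element $z\in T\g'\subset\f_0$ preserves $\omega$. Hence $\omega(z,[\f,\f])=0$ and $z\in\kk$.
\end{proof}

\subsection{End of the classification}
Let $P_1$ be admissible. By Propositions \ref{red}--\ref{tri}, $\g=\bigoplus sl(n_i)$, and after an automorphism $R$ has the form (\ref{NF}) with $S=S'+S''+T$. Since $T\g''\subset\zz$, we have $T(h_\alpha-h_{\tau\alpha})=0$. So $S$ satisfies (\ref{S}).

Conversely, take a normal form, and let $S'$ be the block of $S$ on $\h$. The operator $R_\tau+S'+\sum J_i$ solves (\ref{YB}) and is invariant under the commutative algebra $\zz\oplus\kk$. By (\ref{S}), $S-S'$ belongs to $\Lambda^2(\zz\oplus\kk)$. Adding it does not change the Schouten square in $\Lambda^3\g$, so $R$ solves (\ref{YB}).

For uniqueness, let an automorphism carry one normal form to another. By Proposition \ref{red} it intertwines the operators $R$, and after a renumbering it preserves each factor. On $\g'$ it is inner, since otherwise some $c_i$ would leave $\mathbb H$. It preserves $\n_\pm$ there, so it is a diagonal conjugation. On a factor of $\g''$ it preserves the diagonal block $J_i$ and its image $\p_i$. Hence it fixes $t_i$ modulo $\uu_i$, and so fixes $k_i=-J_it_i$. The automorphism is therefore the identity on $\h\oplus\kk$, and the two sets of data coincide.

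It remains to prove (c) for every normal form. This will also show that $\det N\not\equiv0$, so that all normal forms are admissible.

\section{The Darboux--Nijenhuis variables}
\subsection{The recursion operator}
Formula (\ref{P1}) reads $P_1(a,b)=\la N[x,a],b\ra$, where
\begin{equation}\label{N}
Nu=[x,Ru]+c(xu+ux),\qquad u\in[x,\g],
\end{equation}
and products are taken in each factor. Write $\det(\lambda-N)=\A(\lambda)^2$, with $\A$ monic of degree $m$.

Let $\widehat N$ be the operator (\ref{N}) on $\bigoplus gl(n_i)$, with $R$ extended by zero on the centre. For regular semisimple $x$, it acts on the quotient by $[x,\g]$ as multiplication by $2cx$. So
\begin{equation}\label{det}
\A(\lambda)^2=\det(\lambda-\widehat N)\Big/\prod_i\det(\lambda-2c_ix_i).
\end{equation}
All the polynomials in (\ref{det}) are monic in $\lambda$. Hence the coefficients of $\A$ are polynomials in $x$ and $R$.

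\subsection{Bivectors with empty $\tau$}
Let $\Delta_j$ be the leading principal minor of order $j$, and put
\[
D(y)=\det(e_1,ye_1,\dots,y^{n-1}e_1).
\]

\begin{prop}\label{empty}
If $\Gamma_1=\emptyset$, then for every $S$
\begin{equation}\label{A}
\A(\lambda)=\prod_{c_i\ne0}\ \prod_{j=1}^{n_i-1}\Delta_j(\lambda-2c_ix_i)\ \prod_{c_i=0}D(\lambda F-x_i).
\end{equation}
Its roots are distinct and independent on a generic leaf.
\end{prop}
\begin{proof}
We first show that each factor $E(\lambda,x)$ of (\ref{A}) satisfies
\begin{equation}\label{tang}
d_xE\bigl((N-\lambda)u\bigr)=0\quad\text{whenever }E(\lambda,x)=0 .
\end{equation}
Let $c_i\ne0$ and $y=\lambda-2c_ix_i$. The variation $\delta x=(N-\lambda)u$ gives
\begin{equation}\label{dy}
\delta y=yu^+_i-u^-_iy,\qquad u^\pm=(R\pm c)u .
\end{equation}
Here $u_i^+$ is upper triangular and $u_i^-$ is lower triangular. So $\delta\Delta_j(y)$ is a multiple of $\Delta_j(y)$.

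Let $c_i=0$ and $y=\lambda F-x_i$. Put $a=(Ru)_i=Ju_i+\mu k\in\p$, where $\mu$ is a number. Then $u_i=[F,a]+\mu t+\nu$ with $\nu\in\uu$, and
\[
\delta y=[y,a]+\lambda(\mu t+\nu).
\]
Conjugation by the stabilizer of $\mathbb Ce_1$ multiplies $D$ by a constant. Adding a scalar matrix to $y$, or changing its first row, does not change $D$. This proves (\ref{tang}).

The factors $E$ are distinct, and they are monic in $\lambda$ because $D(F)=1$. They are also irreducible. For $\Delta_j$ this is standard. The zero set of $D$ is the image of the irreducible variety of pairs $(y,H)$, where $H\ni e_1$ is a $y$-invariant hyperplane. Moreover, $D$ is not a proper power, since $D=\prod y_{j+1,j}^{\,n-j}$ on upper Hessenberg matrices. So for generic $x$ the right-hand side of (\ref{A}) has $m$ simple roots $q_1,\dots,q_m$.

Suppose a root of $E$ were constant along the leaves on an open set. Then the irreducible hypersurface $E=0$ would be $G$-invariant, and so would the monic polynomial $E$. But no factor of (\ref{A}) is invariant. Hence $dq_l\ne0$ on a generic leaf. By (\ref{tang}),
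\[
dq_l\circ N=q_l\,dq_l .
\]
So the $q_l$ are $m$ distinct eigenvalues of $N$, which proves (\ref{A}). The eigencovectors $dq_l$ are linearly independent.
\end{proof}

The roots of the minors are the Gelfand--Tsetlin variables \cite{GS}. On Hermitian symmetric spaces, variables of this kind were identified with Nijenhuis eigenvalues in \cite{BQT}. The factor $D$ has the form of Sklyanin's separating polynomial \cite{Sk}.

\subsection{Bivectors with arbitrary $\tau$}
Since $\tau$ has no periodic points, there is $h\in\h$ with $(\tau\alpha)(h)=\alpha(h)+1$ for all $\alpha\in\Gamma_1$. Put
\[
R_s=e^{s\ad h}R\,e^{-s\ad h}.
\]
This conjugation fixes $S$ and the $J_i$. On a root vector of height $j$ it multiplies $\vartheta$ by $e^{sj}$. So as $s\to-\infty$, the operator $R_s$ tends to the normal form with data $(c,\emptyset,S)$.

By Proposition \ref{empty}, there is a point $x$ at which the $m$ coefficients of the limiting polynomial $\A$ and the basic Casimir functions have independent differentials. By (\ref{det}) this condition is open in $R$, so it holds for some $R_s$. It then holds for $R$ at a conjugate point, and hence on a Zariski open set.

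Independence of the coefficients implies that neither the discriminant nor the constant term of $\A$ vanishes identically. So the roots are generically distinct, nonzero and independent. This completes the proof of the Theorem. \qed

\subsection{Higher order Poisson bivectors}
By the Theorem, $so^*(n)$ has no admissible bivector for $n=5$ and $n\ge7$. This obstruction disappears in degree three.

\begin{prop}
Let $N$ be the operator (\ref{N}) on $sl(n)$ with $c=1$, $\Gamma_1=\emptyset$ and $S=0$. Then
\[
P_2(a,b)=\la N^2[x,a],b\ra,\qquad x,a,b\in so(n),
\]
is a cubic Poisson bivector on $so^*(n)$. It is compatible with $P_0$ and has the same generic leaves. Its recursion operator has the independent eigenvalues $4\mu^2$, where $\pm\mu$ runs over the nonzero eigenvalues of the leading $j\times j$ blocks of $x$, $2\le j<n$.
\end{prop}
\begin{proof}
On $sl(n)$ the same formula gives the next member of the hierarchy generated by $P_0$ and $P_1$. So it is Poisson and compatible with $P_0$. The involution $\iota x=-x^T$ anticommutes with $R$, and (\ref{N}) gives $N_{\iota x}\,\iota=-\iota N_x$. Hence $\iota$ preserves $P_0$ and $P_2$.

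The $\iota$-invariant functions are closed under both brackets, and at points of $so(n)$ their gradients lie in $so(n)$. So the pencil descends to $so(n)$, as usual for a Poisson involution \cite{Xu}. Its recursion operator is the restriction of $N^2$.

By (\ref{tang}), $d\mu\circ N^2=4\mu^2d\mu$. The functions $\mu$ form the Gelfand--Tsetlin system of $so(n)$. They are independent on a generic orbit, and their number is half its dimension \cite{GS}. So the $4\mu^2$ exhaust the eigenvalues, and none of them is zero.
\end{proof}

For $n=4$ these eigenvalues are proportional to the squares of the Andoyer variables $u_1,u_2$ used in \cite{Ts}.

\section{Bi-integrable systems}
\subsection{The Jacobi method}
By part (c) of the Theorem, every admissible bivector has variables (\ref{DN}). In particular, the coefficients of the polynomial $\A$ in (\ref{det}) are $m$ independent polynomial integrals of degrees $1,\dots,m$. They are in involution for both brackets. More generally, any relations $\Phi_l(q_l,p_l,H_1,\dots,H_m)=0$ with $\det(\partial\Phi_l/\partial H_j)\ne0$ define a separable system whose integrals $H_j$ are in bi-involution \cite{FP}.

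\subsection{Systems of spins}
Let $\g$ be a sum of copies of $so(3)\simeq sl(2)$. Then $\tau$ arranges the factors of $\g'$ into ordered chains $i_1\to\dots\to i_r$, with $c$ constant along each chain. For every $S$,
\begin{equation}\label{chain}
\A(\lambda)=\prod_{\rm chains}\bigl(y_{i_1}\cdots y_{i_r}\bigr)_{11}\ \prod_{c_i=0}\bigl(\lambda-(x_i)_{21}\bigr),\qquad y_i=\lambda-2c_ix_i .
\end{equation}
Indeed, in (\ref{dy}) we now have $u^-_{i_{l+1}}=u^+_{i_l}$, while $u^-_{i_1}$ is lower triangular and $u^+_{i_r}$ is upper triangular. The variation of the product telescopes, so (\ref{tang}) holds. Under the degeneration of Section 4.3, the product (\ref{chain}) tends to (\ref{A}). Its roots are therefore simple and nonconstant on a generic leaf, and we conclude as in Proposition \ref{empty}.

Each chain contributes an entry of the monodromy matrix of the XXX magnet, whose zeros are known separated coordinates \cite{Sk,Ts2}. Formula (\ref{chain}) shows that admissible bivectors couple the separated coordinates of different spins in no other way.

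\subsection{The case of $so^*(4)$ and real forms}
Let $h,e$ and $\bar h,\bar e$ be the Chevalley generators of the two factors of $so(4)$. There are four families, with $\mu\in\mathbb C$ arbitrary:
\begin{center}
\begin{tabular}{llll}
I & $c_1c_2\ne0$ & $\Gamma_1=\emptyset$ & $S=\mu\,h\wedge\bar h$\\
II & $c_1=c_2\ne0$ & $|\Gamma_1|=1$ & $S$ is fixed by (\ref{S})\\
III & $c_1\ne0=c_2$ & $\Gamma_1=\emptyset$ & $S=\mu\,h\wedge\bar e$\\
IV & $c_1=c_2=0$ & $\Gamma_1=\emptyset$ & $S=\mu\,e\wedge\bar e$
\end{tabular}
\end{center}
Family I is the first bivector of \cite{Ts}, and family II corresponds to the equivalent second and third bivectors. Families III and IV are given by the formula for the first bivector when one or both of its constant vectors are isotropic. The normalization and the separated variables of \cite{Ts} do not cover these two cases.

For any $\g$, suppose that an admissible bivector is real on a compact real form. By the uniqueness in Proposition \ref{red}, $R$ is then real and skew for a definite form, so its diagonal blocks are diagonalizable. But $\vartheta$ is nilpotent, and so is $J$, which raises the principal grading. Hence $\Gamma_1=\emptyset$ and $\g''=0$, and the separated coordinates are those of Gelfand and Tsetlin. This explains why the second and third bivectors of \cite{Ts} are complex.

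\section{Conclusion}
We have listed, without repetitions, the quadratic Poisson bivectors that are compatible with the Lie--Poisson bivector of a complex semisimple Lie algebra and share its generic leaves. They exist only in type $A$. Each is built from a Belavin--Drinfeld block, parabolic blocks and a commutative twist, and each yields a complete set of Darboux--Nijenhuis variables.

The non-semisimple algebra $e(3)$, also studied in \cite{Ts}, lies outside this classification, as do pencils whose bivectors have different leaves. We do not know whether polynomial bivectors of higher degree with independent eigenvalues exist on $sp(2n)$, $n\ge3$, or on the exceptional algebras.

\end{document}
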